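\documentclass[a4paper,11pt,fleqn]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HDC}{H_{\mathrm{DC}}}
\newcommand{\HDCt}{\tilde H_{\mathrm{DC}}}
\newcommand{\Hrel}{\H^{\mathrm{rel}}}
\newcommand{\HF}{H^{\mathrm{rel}}_F}
\newcommand{\Mp}{\mathbf{M}^+}
\newcommand{\Mm}{\mathbf{M}^-}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short construction of the distinguished extension of the two-body Dirac--Coulomb operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

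\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract} We give an elementary proof of the existence and uniqueness theorem of Deckert and Oelker for the two-body Dirac operator with interaction $\gamma|x-y|^{-\kappa}$ and a bounded external field. It rests on one a priori estimate for cut-off potentials and one mollification argument. It covers every $\gamma$ if $0<\kappa<1$, and $|\gamma|<4/\pi$ in place of $|\gamma|<2/\pi$ if $\kappa=1$. One clause of the original statement needs a correction: for $\gamma\neq0$, no self-adjoint extension has finite potential energy on its entire two-body domain. The extension is distinguished by finite potential energy on the entire domain of the relative Hamiltonian or, equivalently, on a core of the two-body operator.
\end{abstract}

\section{Introduction}

A Dirac operator with a Coulomb singularity is not semibounded, so the Friedrichs construction does not select a self-adjoint extension for it. For one particle, the selection problem was solved by Schmincke \cite{Schmincke}, W\"ust \cite{Wuest}, Nenciu \cite{Nenciu}, and Klaus and W\"ust \cite{KW}; see \cite{Gallone} for a survey. Below the critical coupling, the relevant extension is the restriction of the adjoint to the states of finite potential energy. Constructions by Schur complements, which reach the critical coupling, are given in \cite{EL,DES}.

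The corresponding question for several particles was raised by Derezi\'nski \cite{Derezinski} and taken up by Okaji, Kalf, and Yamada \cite{OKY}. Deckert and Oelker \cite{DO} pointed out a gap in the argument of \cite{OKY} and constructed a distinguished extension for two particles; see also \cite{Oelker}. We know of no other construction of it. The obstacle is that the free Hamiltonian of the relative motion has an infinite-dimensional nullspace, on which it cannot control the interaction. In \cite{DO}, this nullspace is split off by a Frobenius--Schur factorization. The Schur complement is then extended as a form sum, and its form domain is identified by means of Calder\'on--Zygmund theory and fractional integration.

The point of this article is that the nullspace need not be split off. The interaction has a fixed sign, and it has to be dominated by the kinetic energy only where the kinetic energy has the opposite sign. On that spectral subspace the free operator is elliptic, and Kato's inequality suffices. The only other facts about the potential that we use are Hardy's inequality and Newton's theorem.

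The individual devices are not new. The center-of-mass reduction follows \cite{DO}. The description of the domain goes back to \cite{Schmincke,KW}, and the approximation by cut-off potentials to \cite{Wuest}. Testing an indefinite form against a reflected vector, so that the off-diagonal terms drop out, is familiar from the theory of quasi-definite forms \cite{Veselic,GKMV}. Our contribution is to combine these devices for the two-body operator, and to correct the energy criterion. No result of \cite{DO} is used. All references to it concern the arXiv version; we have not compared the journal version or the thesis \cite{Oelker} with it.

\section{Main results and strategy of proof}

Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ be the Dirac matrices: four Hermitian, mutually anticommuting $4\times4$-matrices with square $\mathbf 1$. In $\H_2:=L^2(\R^3_x\times\R^3_y;\C^4\otimes\C^4)$ we consider
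\begin{align}
H_0&:=(-i\alpha\cdot\nabla_x+\beta m_1)\otimes\mathbf 1+\mathbf 1\otimes(-i\alpha\cdot\nabla_y+\beta m_2),\\
\HDC&:=H_0+V_{\mathrm{ext}}+\gamma|x-y|^{-\kappa},\qquad \D(\HDC):=H^1(\R^6;\C^{16}).
\end{align}
Here $m_1,m_2\ge0$, $\gamma\in\R$, $0<\kappa\le1$, and $V_{\mathrm{ext}}$ is bounded and symmetric. By Hardy's inequality, $\HDC$ is bounded from $H^1(\R^6;\C^{16})$ to $\H_2$. The tensor product of Sobolev spaces used as domain in \cite{DO} is dense in $H^1(\R^6;\C^{16})$, so both choices have the same closed extensions.

Put $r=x-y$ and $R=(x+y)/2$, and let $\Hrel:=L^2(\R^3_r;\C^{16})$. Passing to these coordinates and taking the Fourier transform in $R$ gives a unitary map $U\colon\H_2\to L^2(\R^3_P;\Hrel)$. We write $f(P)$ for $(Uf)(P)$ and call $P$ the total momentum. With $\hat p=-i\nabla_r$ and
\begin{align}
\Mp:=\tfrac12(\alpha\otimes\mathbf 1+\mathbf 1\otimes\alpha),\qquad \Mm:=\alpha\otimes\mathbf 1-\mathbf 1\otimes\alpha,
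\end{align}
we define in $\Hrel$
\begin{align}
T:=\Mm\cdot\hat p,\qquad W:=|\gamma|\,|r|^{-\kappa},\qquad h:=T+sW,
\end{align}
where $s\in\{\pm1\}$ satisfies $\gamma=s|\gamma|$. The operators $T$ and $W$ carry their maximal domains, and $\D(h):=H^1:=H^1(\R^3;\C^{16})$. The chain rule gives, for $f\in\D(\HDC)$ and almost all $P$,
\begin{align}\label{eq:fibre}
((\HDC-Y)f)(P)=(P\cdot\Mp+h)f(P),
\end{align}
where $Y:=m_1\beta\otimes\mathbf 1+m_2\mathbf 1\otimes\beta+V_{\mathrm{ext}}$ is bounded and symmetric.

To a self-adjoint extension $X$ of $h$ we associate the \emph{split} operator
\begin{align}\label{eq:split}
H[X]:=U^{-1}\Big(\int_{\R^3}^{\oplus}(P\cdot\Mp+X)\dd P\Big)U+Y.
\end{align}
Its domain consists of all $f\in\H_2$ such that $f(P)\in\D(X)$ almost everywhere and $\int\|(P\cdot\Mp+X)f(P)\|^2\dd P<\infty$.

A state in $\Hrel$ has \emph{finite potential energy} if it lies in $\D(W^{1/2})$. A state $f\in\H_2$ has finite potential energy if
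\begin{align}
\int_{\R^6}W(x-y)\,|f(x,y)|^2\dd x\dd y=\int_{\R^3}\|W^{1/2}f(P)\|^2\dd P<\infty.
\end{align}
The bounded term $V_{\mathrm{ext}}$ does not affect this condition. Our candidate for the relative Hamiltonian is
\begin{align}\label{eq:HF}
\HF:=h^*\upharpoonright\big(\D(h^*)\cap\D(W^{1/2})\big).
\end{align}

\begin{theorem}\label{thm:main}
Assume that
\begin{align}\label{eq:hyp}
0<\kappa<1\ \text{ and }\ \gamma\in\R,\qquad\text{or}\qquad\kappa=1\ \text{ and }\ |\gamma|<4/\pi.
\end{align}
\begin{enumerate}[a)]
\item $H_0$ is self-adjoint on $\{f\in\H_2\mid H_0f\in\H_2\}$.
\item $\HF$ is a self-adjoint extension of $h$, and $\HDCt:=H[\HF]$ is a self-adjoint extension of $\HDC$.
\item Let $X$ be a self-adjoint extension of $h$. Then $H[X]=\HDCt$ if and only if every state in $\D(X)$ has finite potential energy.
\item Every state in $\D(\HDCt)$ with bounded total momentum has finite potential energy. Among all self-adjoint extensions of $\HDC$, split or not, $\HDCt$ is the only one with a core consisting of states of finite potential energy.
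\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:comparison}
The relation to \cite[Theorem~1]{DO} is as follows.
\begin{enumerate}[a)]
\item The hypothesis there is $|\gamma|M_{\kappa/2}^2<1$, where
\begin{align}\label{eq:M}
M_\sigma:=2^{-\sigma}\,\Gamma(\tfrac34-\tfrac\sigma2)\big/\Gamma(\tfrac34+\tfrac\sigma2).
\end{align}
Since $M_{1/2}^2=\pi/2$, it implies \eqref{eq:hyp}.
\item The extension in \cite{DO} is also of the form \eqref{eq:split}, but its relative domain is given by a Frobenius--Schur formula. Appendix~\ref{app:schur} shows that this formula describes $\D(\HF)$. Thus the two extensions coincide.
\item Part c) of \cite[Theorem~1]{DO} asserts finite potential energy for \emph{all} $f\in\D(\HDCt)$. We do not prove this clause, because it is false for every $\gamma\ne0$; see Appendix~\ref{app:counter}. The argument in \cite[Section~3.5]{DO} treats the criterion on the relative domain, which is our part c). The uniqueness assertion of \cite{DO}, as printed, is contained in our part d).
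\end{enumerate}
\end{remark}

\paragraph{Article outline and strategy of proof}
Section~\ref{sec:prelim} lists the standard facts we need, and Section~\ref{sec:free} treats the free operators. The work is done in Section~\ref{sec:ext}. There we bound the cut-off potential energy uniformly in the cut-off (Lemma~\ref{lem:apriori}) and show by mollification that $\HF$ is symmetric (Lemma~\ref{lem:sym}). A weak limit then solves $(\HF\pm i)f=g$. Uniqueness, in Section~\ref{sec:crit}, follows almost directly from the definition \eqref{eq:HF}. The appendices serve only for the comparison with \cite{DO}.

\section{Proofs}

\subsection{Preliminary results}\label{sec:prelim}

For $f\in H^1$, the inequalities of Hardy and Kato \cite[Section~V.5.4]{Kato} read
\begin{align}\label{eq:HK}
\big\||r|^{-1}f\big\|\le2\|\nabla f\|,\qquad \ip{f}{|r|^{-1}f}\le\tfrac\pi2\ip{f}{|\hat p|f}.
\end{align}
As $|r|^{-2\kappa}\le|r|^{-2}+1$, the first shows that $W\colon H^1\to\Hrel$ is bounded. Under \eqref{eq:hyp} there are $0<\delta\le1$ and $b\ge0$ such that $(1+\delta)W\le\frac{4}{\pi}|r|^{-1}+b$ pointwise. The second inequality therefore gives
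\begin{align}\label{eq:form}
(1+\delta)\ip{f}{Wf}\le\ip{f}{2|\hat p|f}+b\|f\|^2,\qquad f\in H^1.
\end{align}

If $\rho$ is a radial probability density on $\R^3$, then $\rho*|r|^{-1}\le|r|^{-1}$ by Newton's theorem \cite[Theorem~9.7]{LL}. Jensen's inequality gives $\rho*|r|^{-\kappa}\le(\rho*|r|^{-1})^\kappa$, and so
\begin{align}\label{eq:newton}
\rho*W\le W.
\end{align}

\subsection{The free operators}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:main}a)]
In Fourier space, $H_0$ is multiplication by a Hermitian matrix $H_0(\xi)$ on the maximal domain. It is therefore symmetric. The bounded multipliers $(H_0(\xi)\pm i)^{-1}$ map into this domain and show that $H_0\pm i$ are onto.
\end{proof}

For the same reason $T$ is self-adjoint. Its symbol is the difference of the commuting Hermitian matrices $(\alpha\cdot p)\otimes\mathbf 1$ and $\mathbf 1\otimes(\alpha\cdot p)$, both with square $|p|^2$. The eigenvalues of the symbol thus lie in $\{0,\pm2|p|\}$. Let $\Lambda$ be the spectral projection of $sT$ for the open half-line $(-\infty,0)$. Then
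\begin{align}\label{eq:Lambda}
\Lambda f\in H^1\quad\text{and}\quad sT\Lambda f=-2|\hat p|\Lambda f\qquad\text{for all }f\in\D(T).
\end{align}

\subsection{Self-adjoint extension of $\HDC$}\label{sec:ext}

From now on we assume \eqref{eq:hyp}. Put $W_n:=\min(W,n)$ and $h_n:=T+sW_n$. As $W_n$ is bounded, $h_n$ is self-adjoint on $\D(T)$.

\begin{lemma}\label{lem:apriori}
With $C:=2(1+b)/\delta$, we have for all $n$ and all $f\in\D(T)$
\begin{align}
\|W_n^{1/2}f\|^2\le C\big(\|h_nf\|^2+\|f\|^2\big).
\end{align}
\end{lemma}

\begin{proof}
Write $f=u+v$ with $v=\Lambda f$. Then $\ip{u}{sTu}\ge0$ and $\|u-v\|=\|f\|$. We test $sh_nf$ against $u-v$. The mixed terms sum to a purely imaginary number, so \eqref{eq:Lambda} and \eqref{eq:form} yield
\begin{align*}
\|f\|\,\|h_nf\|&\ge\operatorname{Re}\ip{u-v}{sh_n(u+v)}\\
&=\ip{u}{(sT+W_n)u}+\ip{v}{(2|\hat p|-W_n)v}\\
&\ge\|W_n^{1/2}u\|^2+\delta\|W_n^{1/2}v\|^2-b\|v\|^2\\
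&\ge\tfrac\delta2\|W_n^{1/2}f\|^2-b\|f\|^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:sym}
$\HF$ is a symmetric extension of $h$.
\end{lemma}

\begin{proof}
We have $h\subseteq\HF$ because $h$ is symmetric and $H^1\subseteq\D(W^{1/2})$. For $f\in\D(W^{1/2})$ and $t>0$, let $f_t:=e^{t\Delta}f=\rho_t*f\in H^1$, where $\rho_t$ is the heat kernel. Since $|f_t|^2\le\rho_t*|f|^2$, inequality \eqref{eq:newton} gives
\begin{align*}
\|W^{1/2}f_t\|^2\le\int(\rho_t*W)\,|f|^2\dd r\le\|W^{1/2}f\|^2.
\end{align*}
As $t\to0$, we have $f_t\to f$ in $\Hrel$. Hence the bounded family $W^{1/2}f_t$ converges weakly to $W^{1/2}f$, as one sees by testing against the dense set $\D(W^{1/2})$.

Now let $f,g\in\D(\HF)$. By Plancherel's theorem $\ip{f}{Tg_t}=\ip{Tf_t}{g}$, and therefore
\begin{align*}
\ip{h^*f}{g_t}-\ip{f_t}{h^*g}&=\ip{f}{hg_t}-\ip{hf_t}{g}\\
&=s\ip{W^{1/2}f}{W^{1/2}g_t}-s\ip{W^{1/2}f_t}{W^{1/2}g}.
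\end{align*}
Letting $t\to0$ gives $\ip{h^*f}{g}-\ip{f}{h^*g}=0$.
\end{proof}

\begin{theorem}\label{thm:rel}
$\HF$ is self-adjoint, and for all $f\in\D(\HF)$
\begin{align}\label{eq:bound}
\|W^{1/2}f\|^2\le C\big(\|\HF f\|^2+\|f\|^2\big).
\end{align}
\end{theorem}

\begin{proof}
Let $g\in\Hrel$ and $f_n:=(h_n\pm i)^{-1}g$, so that $\|h_nf_n\|^2+\|f_n\|^2=\|g\|^2$. Along a subsequence, $f_n$ converges weakly to some $f$. For $m\le n$, Lemma~\ref{lem:apriori} gives $\|W_m^{1/2}f_n\|^2\le C\|g\|^2$. We let $n\to\infty$, using weak lower semicontinuity, and then $m\to\infty$, using monotone convergence. This shows
\begin{align}\label{eq:limit}
f\in\D(W^{1/2})\quad\text{and}\quad\|W^{1/2}f\|^2\le C\|g\|^2.
\end{align}
For $\varphi\in H^1$ we have $h_n\varphi\to h\varphi$ in norm by dominated convergence, and hence
\begin{align*}
\ip{(h\mp i)\varphi}{f}=\lim_{n}\ip{(h_n\mp i)\varphi}{f_n}=\ip{\varphi}{g}.
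\end{align*}
Thus $f\in\D(\HF)$ and $(\HF\pm i)f=g$. A symmetric operator for which both equations are always solvable is self-adjoint. As $\HF+i$ is injective, \eqref{eq:limit} implies \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}b)]
Let $X$ be any self-adjoint extension of $h$, for instance $\HF$. Since $\|P\cdot\Mp\|\le|P|$, the operators $P\cdot\Mp+X$ are self-adjoint on $\D(X)$, and their resolvents at $-i$ are norm continuous in $P$. A direct integral of self-adjoint operators with measurable resolvents is self-adjoint \cite[Theorem~XIII.85]{RS4}. Hence $H[X]$ is self-adjoint, and it extends $\HDC$ by \eqref{eq:fibre}.
\end{proof}

\subsection{Criterion for the distinguished extension}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:main}c)]
A direct integral determines almost all of its fibers, so $H[X]=\HDCt$ if and only if $X=\HF$. By definition, $\D(\HF)\subseteq\D(W^{1/2})$. Conversely, let $\D(X)\subseteq\D(W^{1/2})$. Since $X\subseteq h^*$, definition \eqref{eq:HF} gives $X\subseteq\HF$. Both operators are self-adjoint, so they are equal.
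\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}d)]
Subtracting $Y$ changes neither domains nor cores, so we may take $Y=0$. If $f\in\D(\HDCt)$ and $f(P)=0$ for $|P|>L$, then
\begin{align*}
\|\HF f(P)\|\le\|(\HDCt f)(P)\|+L\|f(P)\|.
\end{align*}
Integrating \eqref{eq:bound} over $P$ shows that $f$ has finite potential energy. These states form a core, because $1_{\{|P|\le L\}}f\to f$ in graph norm as $L\to\infty$ for every $f\in\D(\HDCt)$.

Now let $\tilde H$ be any self-adjoint extension of $\HDC$. Let $f\in\D(\tilde H)$ have finite potential energy, and put $g=\tilde Hf$. For $\eta\in C_c^\infty(\R^3)$ and $\varphi\in H^1$, the state $P\mapsto\eta(P)\varphi$ lies in $\D(\HDC)$. Testing against it with arbitrary $\eta$ gives
\begin{align*}
\ip{(P\cdot\Mp+h)\varphi}{f(P)}=\ip{\varphi}{g(P)}\qquad\text{for almost all }P.
\end{align*}
Both sides are continuous in $\varphi\in H^1$, and $H^1$ is separable, so the exceptional set can be chosen independently of $\varphi$. Thus, for almost all $P$, we have $f(P)\in\D(h^*)\cap\D(W^{1/2})$ and $(P\cdot\Mp+\HF)f(P)=g(P)$. In other words, $f\in\D(\HDCt)$ and $\HDCt f=\tilde Hf$. If such states form a core for $\tilde H$, then $\tilde H\subseteq\HDCt$, and equality follows from self-adjointness.
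\end{proof}

\appendix

\section{Comment on the energy criterion of Deckert and Oelker}\label{app:counter}

The proof of \cite[Theorem~8]{DO} passes from finite potential energy in each fiber to finite potential energy in $\H_2$. This step needs integrability in $P$, which can fail: the center-of-mass kinetic energy can cancel an arbitrarily large interaction energy.

\begin{proposition}\label{prop:counter}
Let $0<\kappa\le1$ and $\gamma\ne0$. The domain of every closed extension of $\HDC$ contains a state of infinite potential energy.
\end{proposition}

\begin{proof}
We may again take $Y=0$, and we work in the coordinates $(R,r)$. If the claim failed, the closed graph theorem would give a constant $c$ with
\begin{align}\label{eq:false}
\|W^{1/2}f\|^2\le c\big(\|\HDC f\|^2+\|f\|^2\big)\qquad\text{for all }f\in C_c^\infty(\R^6;\C^{16}).
\end{align}
Fix a normalized $\eta\in C_c^\infty(\R^3)$ and a unit vector $e\in\C^4$ with $\alpha_3e=e$. Then $w:=e\otimes e$ satisfies $\Mp_3w=w$. Given $N\ge1$, choose a normalized $\phi\in C_c^\infty(\R^3)$ supported in the shell $\{N<W<N+1\}$, and put
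\begin{align*}
g_k:=k^{-1}\Mp\cdot\hat p\,\big(e^{ikr_3}\phi w\big)=e^{ikr_3}\big(\phi w+k^{-1}\Mp\cdot\hat p\,(\phi w)\big).
\end{align*}
Since $(\Mm\cdot p)(\Mp\cdot p)=\frac12(|p|^2-|p|^2)=0$, we have $Tg_k=0$. Moreover, $g_k$ is supported in the shell, $\|g_k\|\to1$, and $\|(1-\Mp_3)g_k\|\to0$ as $k\to\infty$. For $f_k(R,r):=e^{-isNR_3}\eta(R)g_k(r)$ we find
\begin{align*}
e^{isNR_3}\HDC f_k=-i\nabla\eta\cdot\Mp g_k+s\eta\,(W-N)g_k+sN\eta\,(1-\Mp_3)g_k.
\end{align*}
Hence $\limsup_k\|\HDC f_k\|\le a:=1+\sum_j\|\partial_j\eta\|$, while $\|W^{1/2}f_k\|^2\ge N\|f_k\|^2$ and $\|f_k\|\to1$. Now \eqref{eq:false} gives $N\le c(a^2+1)$ for every $N$, which is impossible.
\end{proof}

\section{The domain in matrix form}\label{app:schur}

We recover the formula for the relative domain in \cite[Theorem~4]{DO}. The hypothesis made there implies $|\gamma|<1$. Indeed, the digamma function $\psi$ is concave and $\psi(3/4)=-1.08\ldots<-\log2$, so \eqref{eq:M} gives, for $0<\sigma\le1$,
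\begin{align*}
\log M_\sigma=-\sigma\log2-\int_{-\sigma/2}^{\sigma/2}\psi(\tfrac34+t)\dd t\ge-\sigma\big(\log2+\psi(\tfrac34)\big)>0.
\end{align*}
We therefore assume $|\gamma|<1$.

Let $P_-$ be the orthogonal projection onto $\ker T$ and $P_+:=1-P_-$. We write $\H_\pm:=P_\pm\Hrel$, $f_\pm:=P_\pm f$, and $\D_+:=H^1\cap\H_+$. Note that $T^2=4\hat p^2P_+$. The matrix $B:=2\beta\otimes\beta$ anticommutes with $T$ and hence commutes with $P_+$. Thus $A_0:=T+B$ is self-adjoint on $\D_+$ in $\H_+$, with $\|A_0u\|^2=4\|\nabla u\|^2+4\|u\|^2$. Hardy's inequality gives $\|Wu\|\le|\gamma|\,\|A_0u\|$. By the Kato--Rellich theorem, $A:=A_0+sP_+W$ is self-adjoint on $\D_+$. Since $\|Au\|\ge(1-|\gamma|)\|A_0u\|$, it has a bounded inverse $A^{-1}\colon\H_+\to H^1$.

The operator $G:=A^{-1}P_+$ is symmetric in $\Hrel$ and bounded from $L^2$ to $H^1$. By duality and interpolation it is also bounded from $H^{-1}$ to $L^2$ and from $H^{-1/2}$ to $H^{1/2}$. Likewise, $W$ is bounded from $L^2$ to $H^{-1}$. Define
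\begin{align*}
K:=sGW\colon\H_-\to\H_+,\qquad S:=sP_-W(1-K),\qquad\D(S):=\D(W)\cap\H_-.
\end{align*}
The domain $\D(S)$ contains $P_-H^1$, so it is dense in $\H_-$, and $K$ maps it into $\D_+$. Thus $K$ is the closure of $A^{-1}P_+sWP_-$, and $S$ is the Schur complement used in \cite{DO}.

\begin{proposition}
For $0<\kappa\le1$ and $|\gamma|<1$,
\begin{align*}
\D(\HF)=\big\{f\in\Hrel\ \big|\ f_++Kf_-\in\D_+,\ f_-\in\D(S^*)\cap\D(W^{1/2})\big\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $H^{\mathrm{rel}}:=T+sW$ on $\D_+\oplus\D(S)$, as in \cite{DO}. Then $h\subseteq H^{\mathrm{rel}}\subseteq\HF$. Taking adjoints shows that $\D(\HF)=\D((H^{\mathrm{rel}})^*)\cap\D(W^{1/2})$.

Every $\varphi\in\D(H^{\mathrm{rel}})$ has a unique representation $\varphi=u+(1-K)v$ with $u\in\D_+$ and $v\in\D(S)$, and $\|\varphi\|$ is comparable to $\|u\|+\|v\|$. From $K^*=sP_-WA^{-1}$ and $AKv=sP_+Wv$ we obtain $(H^{\mathrm{rel}}+BP_+)\varphi=(1+K^*)Au+Sv$. Hence
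\begin{align*}
\ip{f}{(H^{\mathrm{rel}}+BP_+)\varphi}=\ip{f_++Kf_-}{Au}+\ip{f_-}{Sv}.
\end{align*}
So $f\in\D((H^{\mathrm{rel}})^*)$ if and only if $f_++Kf_-\in\D_+$ and $f_-\in\D(S^*)$.

It remains to show, for such $f$, that $f\in\D(W^{1/2})$ is equivalent to $f_-\in\D(W^{1/2})$. By \eqref{eq:form}, $H^{1/2}\subseteq\D(W^{1/2})$, and by duality $W$ maps $\D(W^{1/2})$ into $H^{-1/2}$. It suffices to see that either condition implies $f_+\in H^{1/2}$. If $f\in\D(W^{1/2})$, then $Tf=h^*f-sWf\in H^{-1/2}$ as a distribution, and $T^2=4\hat p^2P_+$ gives $f_+\in H^{1/2}$. If $f_-\in\D(W^{1/2})$, then $Kf_-=sGWf_-\in H^{1/2}$, and again $f_+\in H^{1/2}$.
\end{proof}

A symmetric extension of $h$ is a restriction of $h^*$, so it is determined by its domain. For $\gamma\neq0$, the relative Hamiltonian of \cite{DO} is therefore $\HF$, and the two-body operator of \cite[Theorem~5]{DO} is $\HDCt$. For $\gamma=0$, $\HDC$ is essentially self-adjoint and there is nothing to compare.

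\begin{thebibliography}{99}

\bibitem{DO} D.-A. Deckert and M. Oelker. Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction. arXiv:1805.09634 (2018); \emph{Ann. Henri Poincar\'e} 20 (2019).

\bibitem{Derezinski} J. Derezi\'nski. Open problems about many-body Dirac operators. \emph{IAMP News Bulletin}, January 2012.

\bibitem{DES} J. Dolbeault, M. J. Esteban, and \'E. S\'er\'e. Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac--Coulomb operators. arXiv:2206.11679.

\bibitem{EL} M. J. Esteban and M. Loss. Self-adjointness via partial Hardy-like inequalities. arXiv:0805.4675.

\bibitem{Gallone} M. Gallone. Self-adjoint extensions of Dirac operator with Coulomb potential. arXiv:1710.02069.

\bibitem{GKMV} L. Grubi\v{s}i\'c, V. Kostrykin, K. A. Makarov, and K. Veseli\'c. Representation theorems for indefinite quadratic forms revisited. arXiv:1003.1908.

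\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 2nd edition, 1976.

\bibitem{KW} M. Klaus and R. W\"ust. Characterization and uniqueness of distinguished self-adjoint extensions of Dirac operators. \emph{Comm. Math. Phys.} 64 (1979), 171--176.

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}. American Mathematical Society, 2nd edition, 2001.

\bibitem{Nenciu} G. Nenciu. Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms. \emph{Comm. Math. Phys.} 48 (1976), 235--247.

\bibitem{Oelker} M. Oelker. \emph{On domain, self-adjointness, and spectrum of Dirac operators for two interacting particles}. Dissertation, LMU M\"unchen, 2019.

\bibitem{OKY} T. Okaji, H. Kalf, and O. Yamada. Spectral problems about many-body Dirac operators mentioned by Derezi\'nski. arXiv:1403.6900.

\bibitem{RS4} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

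\bibitem{Schmincke} U.-W. Schmincke. Distinguished selfadjoint extensions of Dirac operators. \emph{Math. Z.} 129 (1972), 335--349.

\bibitem{Veselic} K. Veseli\'c. Spectral perturbation bounds for selfadjoint operators. arXiv:0704.0872.

\bibitem{Wuest} R. W\"ust. Distinguished self-adjoint extensions of Dirac operators constructed by means of cut-off potentials. \emph{Math. Z.} 141 (1975), 93--98.

\end{thebibliography}

\end{document}
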